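\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,stmaryrd,proof}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\irule[3]{\infer[\mbox{\footnotesize #3}]{#2}{#1}}
\newcommand\inl{\mathit{inl}}
\newcommand\inr{\mathit{inr}}
\newcommand\inlr{\mathit{inlr}}
\newcommand\elimtop{\delta_{\top}}
\newcommand\elimbot[1]{\delta^{(#1)}_{\bot}}
\newcommand\elimand{\delta_{\wedge}}
\newcommand\elimor{\delta_{\vee}}
\newcommand\elimone{\delta_{\mathtt 1}}
\newcommand\elimnd{\delta_{\oplus}^{nd}}
\newcommand\plus{\boxplus}
\newcommand\pair[2]{\langle #1, #2 \rangle}
\newcommand\lra{\longrightarrow}
\newcommand\sem[1]{\llbracket #1 \rrbracket}
\newcommand\N{\mathbb N}

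\begin{document}

\title{A short termination proof for the in-left-right-+-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz-Caro and Dowek have added to intuitionistic Natural Deduction a sum rule
and a third introduction rule for the disjunction, and have proved, by
reducibility, that the resulting calculus strongly terminates. We give a shorter
proof, which attaches to each proof-term a natural number that decreases at
every reduction step. This number comes from an interpretation in the style of
Gandy, where the disjunction is a product, the sum rule is addition, and each
introduction adds~$1$. The twelve rules commuting the sum with the introductions
then become instances of a single identity. The same interpretation gives the
termination of the quantum version of the calculus, with no use of linearity.
\end{abstract}

\maketitle

\section{Introduction}

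In Natural Deduction, the two rules
\[
  \vcenter{\irule{\Gamma \vdash A & \Gamma \vdash A}{\Gamma \vdash A}{sum}}
  \qquad\text{and}\qquad
  \vcenter{\irule{\Gamma \vdash A & \Gamma \vdash B}
                 {\Gamma \vdash A \vee B}{$\vee$-i3}}
\]
prove no new sequent, but they change the way proofs reduce. Write $t \plus u$
and $\inlr(t,u)$ for their proof-terms. Thanks to the second rule, a sum of two
introductions can always be merged into one introduction, even in the case
\[
  \inl(t) \plus \inr(u) \lra \inlr(t,u),
\]
and the sum comes back when this introduction meets an elimination:
\[
  \elimor(\inlr(t,u),[x]v,[y]w) \lra (t/x)v \plus (u/y)w.
\]
This is the in-left-right-+-calculus of D\'iaz-Caro and Dowek~\cite{DD}. Their
main theorem about it is that all its proofs strongly terminate. It follows that
every closed proof reduces to an introduction.

Their argument uses reducibility~\cite{Tait,GLT} and goes through eighteen
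propositions. The sum is the costly part. It needs a termination lemma of its
own, proved by a double induction, and then an induction on propositions that
lists the ways in which a reduction sequence can lead from a sum to an
introduction.

We replace this argument with a computation. We give each proof a value, built
from natural numbers, pairs, and monotone functions, according to three
principles.

First, the disjunction is interpreted like the conjunction, by a product. The
symbol $\inlr$ fills both components, the symbols $\inl$ and $\inr$ put $0$ in
the missing one, and the elimination always adds the values of its two branches.
So the interpretation contains no definition by cases.

Second, the sum rule is interpreted by addition, and each introduction adds $1$.
Merging two introductions into one then saves exactly $1$:
\[
  (1 + a) + (1 + b) = 1 + \bigl(1 + (a + b)\bigr).
\]
This identity accounts for all twelve commutation rules.

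Finally, each value has a weight in $\N$, and each elimination adds the weight
of the premises that it might ignore. In this way no reduction step goes
unnoticed, and the weight of a proof decreases whenever the proof is reduced.

The whole argument consists of two definitions and two propositions. It looks at
one reduction step at a time, its inductions are structural, and it assumes no
termination result, not even that of the simply typed $\lambda$-calculus.

Section~\ref{sec:calculus} recalls the calculus and contains the proof.
Section~\ref{sec:quantum} applies it to the quantum in-left-right-calculus, for
which \cite{DD} uses a separate argument.

\subsection*{Related work}
Proving termination with monotone functionals over $\N$ is a method due to
Gandy~\cite{Gandy}. It was refined by de Vrijer~\cite{deVrijer}, and developed
for higher-order rewriting and Natural Deduction by van de Pol and
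Schwichtenberg~\cite{PS}. Two devices used below come from this tradition:
turning a functional into a number by applying it to a fixed argument, and
adding such a number to account for a subterm that may be erased. Gandy's
functionals are strictly monotone. That non-strict ones suffice has been
observed by Barrett, Heijltjes, and McCusker~\cite[Section~5]{BHM}. Orders that
are strict only on a cost component appear in the tuple interpretations of Kop
and Vale~\cite{KV}. Thus the method is not new. Our contribution is an
interpretation under which the rules sum and $\vee$-i3 require almost no work.

Reading the disjunction as a product, with an elimination that adds its
branches, is the familiar idea of a biproduct, whose link with the rule
$\vee$-i3 is pointed out in~\cite{DD}. D\'iaz-Caro and Malherbe~\cite{DM} give a
model of a variant of the calculus, in which functions are summed pointwise and
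$A \vee B$ is interpreted by $A \uplus B \uplus (A \times B)$. Reduction
preserves values in their model, and they rely on~\cite{DD} for termination. As
we only need inequalities, an unused branch may contribute to the value, and
$A \times B$ is enough.

Recent termination proofs for neighbouring calculi with
sums~\cite{DIM,DMiguez} also proceed by reducibility, for a reduction extended
with rules that project a sum on its summands.

\section{The in-left-right-+-calculus}
\label{sec:calculus}

\subsection{Proof-terms}

Propositions are built with $\top$, $\bot$, $\Rightarrow$, $\wedge$, and $\vee$,
and possibly atoms. The proof-terms and their typing rules are given in
Figure~\ref{fig:typing}, and the reduction rules in Figure~\ref{fig:reduction}.
They are those of~\cite{DD}, except that we write the sum $\plus$, to keep $+$
for addition. The notation $[x]t$ binds $x$ in $t$, terms are taken up to the
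renaming of bound variables, and $(u/x)t$ is the result of substituting $u$ for
$x$ in $t$. A rule may be applied at any position, including under a binder.

The \emph{introductions} are the terms whose head symbol is $\star$, $\lambda$,
$\pair{\cdot}{\cdot}$, $\inl$, $\inr$, or $\inlr$. The \emph{eliminations} are
the applications and the terms whose head symbol is a $\delta$. The first
argument of an elimination is its \emph{major premise}. We call rules (1)--(7)
\emph{cut rules} and rules (8)--(19) \emph{commutation rules}. A term
\emph{strongly terminates} if no infinite reduction sequence starts from it.

\begin{figure}[t]
\small
\[
  \irule{x:A \in \Gamma}{\Gamma \vdash x:A}{axiom}
  \qquad
  \irule{\Gamma \vdash t:A & \Gamma \vdash u:A}{\Gamma \vdash t \plus u:A}{sum}
  \qquad
  \irule{\Gamma \vdash t:\bot}{\Gamma \vdash \elimbot{C}(t):C}{$\bot$-e}
\]
\[
  \irule{}{\Gamma \vdash \star:\top}{$\top$-i}
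  \qquad
  \irule{\Gamma \vdash t:\top & \Gamma \vdash u:C}
        {\Gamma \vdash \elimtop(t,u):C}{$\top$-e}
\]
\[
  \irule{\Gamma, x:A \vdash t:B}
        {\Gamma \vdash \lambda[x]t:A \Rightarrow B}{$\Rightarrow$-i}
  \qquad
  \irule{\Gamma \vdash t:A \Rightarrow B & \Gamma \vdash u:A}
        {\Gamma \vdash t~u:B}{$\Rightarrow$-e}
\]
\[
  \irule{\Gamma \vdash t:A & \Gamma \vdash u:B}
        {\Gamma \vdash \pair{t}{u}:A \wedge B}{$\wedge$-i}
  \qquad
  \irule{\Gamma \vdash t:A_1 \wedge A_2 & \Gamma, x:A_i \vdash u:C}
        {\Gamma \vdash \elimand^i(t,[x]u):C}{$\wedge$-e$i$ \ ($i = 1,2$)}
\]
\[
  \irule{\Gamma \vdash t:A}{\Gamma \vdash \inl(t):A \vee B}{$\vee$-i1}
  \qquad
  \irule{\Gamma \vdash u:B}{\Gamma \vdash \inr(u):A \vee B}{$\vee$-i2}
  \qquad
  \irule{\Gamma \vdash t:A & \Gamma \vdash u:B}
        {\Gamma \vdash \inlr(t,u):A \vee B}{$\vee$-i3}
\]
\[
  \irule{\Gamma \vdash t:A \vee B & \Gamma, x:A \vdash u:C
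         & \Gamma, y:B \vdash v:C}
        {\Gamma \vdash \elimor(t,[x]u,[y]v):C}{$\vee$-e}
\]
\caption{Proof-terms and their typing\label{fig:typing}}
\end{figure}

\begin{figure}[t]
\small
\begin{align*}
  \elimtop(\star,t) &\lra t \tag{1}\\
  (\lambda[x]t)~u &\lra (u/x)t \tag{2}\\
  \elimand^i(\pair{t_1}{t_2},[x]v) &\lra (t_i/x)v \tag{3, 4}\\
  \elimor(\inl(t),[x]v,[y]w) &\lra (t/x)v \tag{5}\\
  \elimor(\inr(u),[x]v,[y]w) &\lra (u/y)w \tag{6}\\
  \elimor(\inlr(t,u),[x]v,[y]w) &\lra (t/x)v \plus (u/y)w \tag{7}\\[1ex]
  {\star} \plus {\star} &\lra \star \tag{8}\\
  (\lambda[x]t) \plus (\lambda[x]u) &\lra \lambda[x](t \plus u) \tag{9}\\
  \pair{t}{u} \plus \pair{v}{w} &\lra \pair{t \plus v}{u \plus w} \tag{10}
\end{align*}
\[
  \begin{array}{c|ccc}
    \plus      & \inl(v)            & \inr(w)            & \inlr(v,w)\\ \hline
    \inl(t)    & \inl(t \plus v)    & \inlr(t,w)         & \inlr(t \plus v,w)\\
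    \inr(u)    & \inlr(v,u)         & \inr(u \plus w)    & \inlr(v,u \plus w)\\
    \inlr(t,u) & \inlr(t \plus v,u) & \inlr(t,u \plus w)
               & \inlr(t \plus v,u \plus w)
  \end{array}
  \tag{11--19}
\]
\caption{Reduction. In the table, the sum of a row heading and a column heading
reduces to the corresponding entry.\label{fig:reduction}}
\end{figure}

\subsection{Properties}

We first fix a convention on typing derivations. We then prove termination
(Theorem~\ref{thm:termination}) and deduce that closed proofs reduce to
introductions (Corollary~\ref{cor:introduction}).

\subsubsection{Subject reduction}
\label{sec:sr}

A judgement $\Gamma \vdash t:A$ may have several derivations. By a \emph{proof}
we mean a term together with one of them, so that each subterm and each bound
variable is labelled with a proposition.

A reduction step carries these labels along. Indeed, the typing rules only
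relate the label of a node to those of its arguments and bound variables. So
they remain satisfied when a variable or a subterm is replaced with a proof of
the same proposition in the same context. In a cut rule, each substituted term
has the label of the variable it replaces, and the bodies that are kept have the
label of the redex. In a commutation rule, the two introductions have the same
label, hence so do the arguments that get summed. Therefore a reduction sequence
issued from a proof of $A$ in $\Gamma$ is a sequence of proofs of $A$ in
$\Gamma$.

\subsubsection{Termination}

A function $f$ is \emph{monotone} if $a \geq b$ implies $f(a) \geq f(b)$.

\begin{defi}[Values]
\label{def:values}
By induction on $A$, we define an ordered set $D_A$, with an addition, an
element written $n$ for each $n \in \N$, and a \emph{weight} $|a| \in \N$ for
each $a \in D_A$.
\begin{itemize}
\item If $A$ is $\top$, $\bot$, or an atom, then $D_A = \N$ and $|n| = n$.
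\item $D_{A \wedge B} = D_{A \vee B} = D_A \times D_B$. Order and addition are
  componentwise, $n$ is $(n,n)$, and $|(a,b)| = |a| + |b|$.
\item $D_{A \Rightarrow B}$ is the set of monotone functions from $D_A$ to
  $D_B$. Order and addition are pointwise, $n$ is the constant function $n$, and
  $|f| = |f(0)|$.
\end{itemize}
We write $a \succ b$ when $a \geq b$ and $|a| > |b|$.
\end{defi}

The following facts hold in $\N$ and pass to products and to function spaces.
Addition is associative, commutative, and monotone (so a sum of monotone
functions is monotone). The element $0$ is neutral and least, and the elements
$n$ add as in $\N$. The weight is additive and monotone, and $|1| \geq 1$.
Consequently:
\begin{itemize}
\item[(a)] if $a \geq 1 + b$, then $a \succ b$; in particular, $n \succ m$ in
  every $D_A$ when $n > m$ in $\N$;
\item[(b)] if $a \succ b$ and $c \geq d$, then $a + c \succ b + d$.
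\end{itemize}

\begin{defi}[Interpretation]
\label{def:interpretation}
A \emph{valuation} $\rho$ of $\Gamma$ maps each variable $x:B$ of $\Gamma$ to an
element of $D_B$. For a proof $t$ of $A$ in $\Gamma$, we define
$\sem{t}_\rho \in D_A$ by induction on $t$. We write $|t|_\rho$ for the weight
of $\sem{t}_\rho$, and $\sem{[x]t}_\rho$ for the function
$a \mapsto \sem{t}_{\rho,x=a}$. Omitting $\rho$, the clauses are
\begin{align*}
  \sem{x} &= \rho(x)
  & \sem{t \plus u} &= \sem{t} + \sem{u}\\[1ex]
  \sem{\star} &= 1
  & \sem{\elimtop(t,u)} &= |t| + \sem{u}\\
  \sem{\lambda[x]t} &= 1 + \sem{[x]t}
  & \sem{\elimbot{C}(t)} &= |t|\\
  \sem{\pair{t}{u}} &= 1 + (\sem{t},\sem{u})
  & \sem{t~u} &= |t| + |u| + \sem{t}(\sem{u})\\
  \sem{\inl(t)} &= 1 + (\sem{t},0)
  & \sem{\elimand^i(t,[x]u)} &= |t| + \sem{[x]u}(\pi_i\sem{t})\\
  \sem{\inr(u)} &= 1 + (0,\sem{u})
  & \sem{\elimor(t,[x]u,[y]v)} &= |t| + \sem{[x]u}(\pi_1\sem{t})\\
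  \sem{\inlr(t,u)} &= 1 + (\sem{t},\sem{u})
  & &\qquad\ + \sem{[y]v}(\pi_2\sem{t})
\end{align*}
where $\pi_1$ and $\pi_2$ are the projections, and the summands $1$, $|t|$, and
$|u|$ are read in the set of values of the conclusion.
\end{defi}

\begin{prop}[Monotony and substitution]
\label{prop:subst}
The value $\sem{t}_\rho$ is well defined and is monotone in $\rho$. Moreover,
$\sem{(u/x)t}_\rho = \sem{[x]t}_\rho(\sem{u}_\rho)$.
\end{prop}

\begin{proof}
Both statements are proved by induction on $t$, for all valuations.

If the first holds for $t$, then $\sem{[x]t}_\rho$ is a monotone function, and
it is itself monotone in $\rho$. The clauses combine such values using addition,
pairing, projections, the weight, the map $n \mapsto n$ from $\N$ to $D_A$, and
application. All these operations are monotone. For application, $f \geq g$ and
$a \geq b$ give $f(a) \geq f(b) \geq g(b)$.

The second says that $\sem{(u/x)t}_\rho = \sem{t}_{\rho,x=\sem{u}_\rho}$. This
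is immediate when $t$ is a variable. Otherwise, both sides are computed by the
same clause, from arguments that are equal by the induction hypothesis. Under a
binder $[y]$, we take $y$ fresh, so that $\sem{u}$ does not depend on the value
of~$y$.
\end{proof}

\begin{prop}[Decrease]
\label{prop:decrease}
If $l$ is a proof and $l \lra r$, then $\sem{l}_\rho \succ \sem{r}_\rho$ for
all $\rho$.
\end{prop}

\begin{proof}
By induction on the depth of the redex. The clause for an introduction has the
form $1 + a$, where $a$ is $0$, a function, or a pair. We call $a$ the
\emph{content} of the introduction. For a step at the root we show that
$\sem{l} \geq 1 + \sem{r}$, which suffices by~(a).

\smallskip\noindent\emph{Commutation rules.}
Let $a$ and $b$ be the contents of the two introductions summed in $l$. Then $r$
is an introduction with content $a + b$, because addition is pointwise on
functions and componentwise on pairs, and the missing component of an $\inl$ or
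an $\inr$ is $0$. Thus
\[
  \sem{l} = (1 + a) + (1 + b) = 1 + \sem{r}.
\]

\noindent\emph{Cut rules.}
The major premise $m$ of $l$ is an introduction, say with content $a$, so
$|m| \geq 1$ and $\sem{m} \geq a$. In the clause for $l$, we replace $|m|$ with
$1$ and $\sem{m}$ with $a$, and we drop the summands we do not need. By
monotony,
\begin{align*}
  \sem{\elimtop(\star,t)} &\geq 1 + \sem{t}\\
  \sem{(\lambda[x]t)~u} &\geq 1 + \sem{[x]t}(\sem{u})\\
  \sem{\elimand^i(\pair{t_1}{t_2},[x]v)} &\geq 1 + \sem{[x]v}(\sem{t_i})\\
  \sem{\elimor(\inl(t),[x]v,[y]w)} &\geq 1 + \sem{[x]v}(\sem{t})\\
  \sem{\elimor(\inr(u),[x]v,[y]w)} &\geq 1 + \sem{[y]w}(\sem{u})\\
  \sem{\elimor(\inlr(t,u),[x]v,[y]w)}
    &\geq 1 + \sem{[x]v}(\sem{t}) + \sem{[y]w}(\sem{u}).
\end{align*}
By Proposition~\ref{prop:subst}, each right-hand side is $1 + \sem{r}$.

\smallskip\noindent\emph{Steps below the root.}
An immediate subterm $s$ of $l$ reduces to $s'$, and by the induction hypothesis
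$\sem{s} \succ \sem{s'}$ under every valuation. By monotony, each summand in the
clause for $l$ is greater than or equal to the corresponding summand for $r$.
By~(b), it is enough to find one summand that decreases for $\succ$.
\begin{itemize}
\item If $s$ is a major premise or the argument of an application, we take the
  summand $|s|$ and use~(a).
\item If $s$ is another premise of an elimination, or an argument of $\plus$,
  one summand is the value of $s$ under a valuation that the step does not
  change. We take this one.
\item If $l$ is an introduction, we take its content. It is either a pair, whose
  weight is $|s|_\rho$ plus a number that does not change, or the function
  $\sem{[x]s}_\rho$, whose weight is $|s|_{\rho,x=0}$. In both cases the weight
  decreases strictly.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Termination]
\label{thm:termination}
If $\Gamma \vdash t:A$, then $t$ strongly terminates. More precisely, a
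reduction sequence issued from $t$ has at most $|t|_0$ steps, where $0$ is the
valuation mapping every variable to~$0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:decrease}, each step strictly decreases the natural
number $|t|_0$.
\end{proof}

For example, the four proofs of $\top$ in the sequence
\[
  \elimor(\inl(\star) \plus \inr(\star),[x]x,[y]y)
  \lra \elimor(\inlr(\star,\star),[x]x,[y]y)
  \lra {\star} \plus {\star}
  \lra \star
\]
have weights $12$, $8$, $2$, and $1$.

\begin{rem}[Ultra-reduction]
Like that of~\cite{DD}, this proof does not use the ultra-reduction rules
$t \plus u \lra t$ and $t \plus u \lra u$. It shows, however, that they can be
added, and that $\plus$ can also be taken modulo associativity and
commutativity. Indeed, these two rules do not increase the value and they
decrease the size of the term, while the two equations preserve both. So the
pair formed with $|t|_0$ and the size of $t$ decreases lexicographically.
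\end{rem}

\subsubsection{Introduction property}

For completeness, we recall from~\cite{DD} the argument that leads from
termination to the shape of closed proofs.

\begin{cor}[Introduction]
\label{cor:introduction}
Every closed proof reduces to an irreducible one, and every closed irreducible
proof is an introduction.
\end{cor}

\begin{proof}
The first part follows from Theorem~\ref{thm:termination}. For the second, take
a smallest counterexample. Being closed, it is a sum or an elimination. By
minimality, its two summands, or its major premise, are introductions. But a
commutation rule applies to any sum of two introductions of the same
proposition, and a cut rule applies to any elimination of an introduction, as
$\bot$ has no introduction. So the proof is reducible, a contradiction.
\end{proof}

\section{Application to quantum computing}
\label{sec:quantum}

\subsection{The quantum in-left-right-calculus}

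The quantum calculus of~\cite{DD} has the linear connectives $\mathtt 1$,
$\multimap$, and $\oplus$. We read them as $\top$, $\Rightarrow$, and $\vee$, we
read $\delta_\oplus$ as $\elimor$, and we drop the linearity conditions on
contexts. This only enlarges the set of proofs. The calculus is then contained
in the extension of that of Section~\ref{sec:calculus} with four constructions,
where $\alpha$ and $\beta$ range over $\mathbb C$. The terms $\alpha.{\star}$,
$\elimone(t,u)$, and $\elimnd(t,[x]u,[y]v)$ are typed like $\star$,
$\elimtop(t,u)$, and $\elimor(t,[x]u,[y]v)$, and the term $\alpha \bullet t$
proves the same sequent as $t$. The additional reduction rules are
\begin{align*}
  \elimone(\alpha.{\star},t) &\lra \alpha \bullet t
  & \alpha \bullet \inl(t) &\lra \inl(\alpha \bullet t)\\
  \alpha.{\star} \plus \beta.{\star} &\lra (\alpha + \beta).{\star}
  & \alpha \bullet \inr(u) &\lra \inr(\alpha \bullet u)\\
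  \alpha \bullet \beta.{\star} &\lra (\alpha\beta).{\star}
  & \alpha \bullet \inlr(t,u) &\lra \inlr(\alpha \bullet t,\alpha \bullet u)\\
  \alpha \bullet \lambda[x]t &\lra \lambda[x](\alpha \bullet t)
\end{align*}
and the non-deterministic rules that express measurement:
\begin{align*}
  \elimnd(m,[x]v,[y]w) &\lra (t/x)v
    && \text{if $m$ is $\inl(t)$ or $\inlr(t,u)$,}\\
  \elimnd(m,[x]v,[y]w) &\lra (u/y)w
    && \text{if $m$ is $\inr(u)$ or $\inlr(t,u)$.}
\end{align*}
They carry labels along as in Section~\ref{sec:sr}.

\subsection{Properties}

\begin{thm}[Termination]
\label{thm:quantum}
Every proof of this extended calculus, and hence every proof of the quantum
in-left-right-calculus, strongly terminates.
\end{thm}

\begin{proof}
We interpret the terms
\[
  \alpha.{\star}, \qquad \alpha \bullet t, \qquad \elimone(t,u), \qquad
  \elimnd(t,[x]u,[y]v)
\]
as we would interpret, respectively,
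\[
  \star, \qquad t \plus t, \qquad \elimtop(t,u \plus u), \qquad
  \elimor(t,[x]u,[y]v).
\]
The new clauses are instances of old ones, possibly with a repeated summand. So
the proof of Proposition~\ref{prop:subst} still applies, and so does the case of
steps below the root in Proposition~\ref{prop:decrease}.

Under the same replacement, each new rule becomes an instance of a rule of
Figure~\ref{fig:reduction}, except for the two rules reducing
$\elimnd(\inlr(t,u),[x]v,[y]w)$. These become rule~(7) with one summand of the
right-hand side dropped, which cannot increase its value. So
$\sem{l} \geq 1 + \sem{r}$ holds for every step $l \lra r$ at the root, and
$|t|_0$ again decreases at each step.
\end{proof}

\begin{rem}
The proof written out in~\cite{DD} for the quantum calculus orders terms
lexicographically by two measures $\mu$ and $\nu$, and relies on this order
being preserved by contexts. This property fails. With
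$s = \elimone(1.{\star},1.{\star})$, the step
$\inlr(s,s) \lra \inlr(1 \bullet 1.{\star},s)$ takes their pair $(\mu,\nu)$ from
$(4,2)$ to $(4,4)$. Their statement is not affected, by
Theorem~\ref{thm:quantum}. They also mention that their reducibility proof could
be adapted to it.
\end{rem}

\section{Conclusion}

The rule $\vee$-i3 lets any two introductions of the same proposition be merged
into one. Once the disjunction is read as a product and the sum as addition,
such a merge simply lowers the value of a proof by $1$. Gandy's method then
gives both termination theorems of~\cite{DD}, with a bound on the length of
reductions, and the sum needs no lemma of its own. The argument relies on an
induction on propositions to define the sets $D_A$, so, unlike reducibility, it
does not extend as it stands to second-order quantifiers. Nor does it cover the
third calculus of~\cite{DD}, for commuting cuts, for which that paper claims no
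termination result.

\end{document}
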